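\documentclass[11pt]{article}
\usepackage[OT2,T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\newcommand{\A}[3]{\big\{\begin{smallmatrix} #1 & #2\\ #3 & \end{smallmatrix}\big\}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\up}{\uparrow}
\newcommand{\head}[1]{\par\vskip .2cm\noindent{\bf #1}}
\newcommand{\step}[1]{\par\vskip .2cm\noindent{\it #1}}

\begin{document}
\begin{center}{\Large\bf Classification of Universal Braidings of Tensor Spaces}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
Grapperon and Ogievetsky found a block triangular solution of the Yang--Baxter equation on $T(V)=\bigoplus_n V^{\otimes n}$ whose blocks lie in the braid group algebras. We classify, over any field, all degree preserving solutions with blocks in these algebras whose diagonal blocks are non-zero multiples of the standard ones. Every such solution is block triangular. If it is not diagonal, it has a period $N\geq 1$ and, up to mirror symmetry, is equivalent to exactly one member of three explicit families. The solution of Grapperon and Ogievetsky has period one; we also characterize it by two of its blocks.
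\end{abstract}

\section{Introduction}

A solution of the Yang--Baxter equation on the tensor space is called \emph{universal} if its blocks are elements of the braid group algebras. It then acts on $T(V)$ for every braided vector space $V$, functorially in $V$. The simplest example is the standard diagonal braiding. In \cite{GO}, Grapperon and Ogievetsky imposed a block triangular Ansatz and constructed a non-diagonal universal solution depending on a scalar $q$. They postponed two questions: the uniqueness of this solution, and a version with blocks filled modulo $N$.

Here we determine all universal solutions whose diagonal blocks agree with the standard braiding up to arbitrary non-zero scalars. Nothing is assumed about the other blocks. The triangular Ansatz turns out to follow from the Yang--Baxter equation (Theorem 2), and so does the filling modulo $N$. The complete list is given in Theorem 3; its main family has $(N+1)^2$ parameters. Solutions are identified when they are intertwined by non-zero elements of the braid group algebras. For the solution of \cite{GO} itself the form of the diagonal need not be prescribed: two blocks of degree at most two determine it (Theorem 4).

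The existence of such braidings belongs to the theory of Yetter--Drinfeld modules. Semikhatov and Tipunin \cite{ST} describe these modules over shuffle algebras in terms of braids, and Garoufalidis and Kashaev \cite{GK} attach $R$-matrices to any braided Hopf algebra with an automorphism. Our formulas are of this kind. To our knowledge, the thesis \cite{G} contains a uniqueness statement for the solution of \cite{GO} and a construction of cyclic (``zebra'') braidings. We have not had access to its text, and we claim no priority for the existence statement (Theorem 1) or for the triangular case of Theorem 4. Our contribution is the completeness of the list and the removal of the Ansatz. For scalar $R$-matrices, related classifications are those of Martin and Rowell \cite{MR} under strict charge conservation, and of Hietarinta, Martin and Rowell \cite{HMR} under additive charge conservation in dimension three.

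Section \ref{prelim} contains the notation and two lemmas. The periodic solutions are constructed in section \ref{periodic}, triangularity is proved in section \ref{triang}, and the classification in section \ref{classif}.

\section{Notation and preliminary identities}\label{prelim}

\head{Braid group algebras.} Let $\kk$ be a field and $B_n\subset B_{n+1}$ the braid groups, with Artin generators $\sigma_i$. As in \cite{GO}, ${}^{\up l}$ is the shift $\sigma_i\mapsto\sigma_{i+l}$, and
$$\beta_{k,l}=(\sigma_k\cdots\sigma_1)(\sigma_{k+1}\cdots\sigma_2)\cdots(\sigma_{k+l-1}\cdots\sigma_l)\ .$$
Products act from right to left, so $\beta_{k,l}$ carries the first $l$ strands past the next $k$. For $\phi\in\kk B_l$ and $\psi\in\kk B_k$,
\begin{equation}\label{beta}
\beta_{l+m,n}=\beta_{m,n}^{\up l}\beta_{l,n}\ ,\qquad
\beta_{l,m+n}=\beta_{l,m}\beta_{l,n}^{\up m}\ ,\qquad
\beta_{k,l}\,\phi\,\psi^{\up l}=\psi\,\phi^{\up k}\beta_{k,l}\ .
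\end{equation}
The group $B_n$ is left orderable \cite{D}, hence \emph{$\kk B_n$ has no zero divisors}. We use this without further mention. Let $\deg\phi$ be the largest exponent sum of a braid occurring in $\phi$, with $\deg0=-\infty$. Then $\deg\phi\psi=\deg\phi+\deg\psi$.

\head{Shuffles.} Put $\Sha_{m,0}=\Sha_{0,n}=1$ and $\Sha_{m,n}=\Sha_{m-1,n}+\Sha_{m,n-1}\beta_{m,1}^{\up n-1}$ for $m,n\geq1$. We need the identities (see \cite[section 2]{GO})
\begin{equation}\label{sha}
\Sha_{1,n}=\Sha_{1,n-1}^{\up1}+\beta_{1,n}\ ,\qquad
\Sha_{n+k,m}\Sha_{k,n}^{\up m}=\Sha_{k,m+n}\Sha_{n,m}\ .
\end{equation}

\head{Pochhammer symbols.} Adjoin a generator $z$ which commutes with $\sigma_2,\sigma_3,\dots$ and with $\sigma_1z\sigma_1$; this gives the braid group of type B. Put
$$u_n=\beta_{n,1}z\ ,\qquad P_{n,k}=(1-u_n)(1-u_{n+1})\cdots(1-u_{n+k-1})\ ,\qquad P_{n,0}=1\ .$$
For scalar $z$ these are the braid Pochhammer symbols of \cite{GO}. The Jucys--Murphy element $u_m\beta_{1,m}$ commutes with $z,\sigma_1,\dots,\sigma_{m-1}$.

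\head{Lemma 1.} Let $n\geq0$, $k\geq1$ and $m=n+k-1$. Then
\begin{equation}\label{poch}
P_{n,k}\Sha_{1,m}+\Sha_{k-1,1}^{\up n}u_n\beta_{1,m}P_{n,k-1}
=\Sha_{1,k-1}^{\up n}P_{n,k-1}+\Sha_{1,n-1}\beta_{1,k}^{\up n-1}P_{n-1,k}\ ,
\end{equation}
the last term being absent for $n=0$.

\step{Proof.} The case $k=1$, $n=0$ is trivial. For $k=1$, $n\geq1$, subtract $u_n\Sha_{1,n}=\Sha_{1,n-1}\sigma_nu_{n-1}+u_n\beta_{1,n}$ from $\Sha_{1,n}=1+\Sha_{1,n-1}\sigma_n$. For $k\geq2$, the case $k=1$ gives
$$P_{n,k}\Sha_{1,m}=(1-u_m\beta_{1,m})P_{n,k-1}+P_{n,k-1}\Sha_{1,m-1}\,\sigma_m(1-u_{m-1})\ .$$
Apply the induction hypothesis to $P_{n,k-1}\Sha_{1,m-1}$. Since $\sigma_m$ commutes with $P_{n,k-2}$ and $P_{n-1,k-1}$, the second summand becomes
$$\bigl(\Sha_{1,k-2}^{\up n}\sigma_m-\Sha_{k-2,1}^{\up n}u_n\beta_{1,m}\bigr)P_{n,k-1}+\Sha_{1,n-1}\beta_{1,k}^{\up n-1}P_{n-1,k}\ .$$
Finally, $1+\Sha_{1,k-2}^{\up n}\sigma_m=\Sha_{1,k-1}^{\up n}$ and $\Sha_{k-2,1}^{\up n}u_n+u_m=\Sha_{k-1,1}^{\up n}u_n$.\hfill$\Box$

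\head{Universal solutions.} Abbreviate $V^{\otimes a}\otimes V^{\otimes b}$ to $(a,b)$. Let $\cR$ be a matrix of blocks $\A{b}{c}{a}\in\kk B_{b+c}$, $0\leq a\leq b+c$, where $\A{b}{c}{a}$ maps $(a,b+c-a)$ to $(b,c)$. On triples, $\cR_1$ acts on the first two entries, and $\cR_2$ on the last two with its blocks shifted by the first entry. We call $\cR$ a \emph{solution} if $\cR_1\cR_2\cR_1=\cR_2\cR_1\cR_2$ holds in the braid group algebras. This is the universal system of \cite{GO}, without the triangularity restriction. We say that $\cR$ has a \emph{standard diagonal} if
$$\A{b}{a}{a}=\gamma(a,b)\,\beta_{b,a}\quad\text{with }\gamma(a,b)\in\kk^\times,\quad\text{for all }a,b\geq0\ .$$

Given non-zero $g_n\in\kk B_n$, let $G$ act on $(a,b)$ as $g_ag_b^{\up a}$. \emph{Equivalence} is the equivalence relation generated by $\cR G=G\cR'$. Each of $\cR,\cR'$ determines the other once $G$ is given, and one is a solution if and only if the other is. Equivalence preserves the set of vanishing blocks. By (\ref{beta}) it also preserves a standard diagonal, together with the function $\gamma$.

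\head{Lines and moves.} Remove the crossing from each block by writing
$$\A{b-k}{a+k}{a}=\beta_{b-k,a+k}\,R_k(a,b)\ ,\qquad -a\leq k\leq b\ .$$
We view $R_k(a,b)$ as a \emph{move} $(a,b)\to(a+k,b-k)$ which transfers $k$ strands from the second of two \emph{lines} to the first. A move is positive, negative or diagonal according to the sign of its \emph{transfer} $k$. For $k>0$ put
$$U_k(x,y)=R_k(x,y+k)\ ,\qquad L_k(x,y)=R_{-k}(x+k,y)\ ;$$
these are zero if $x<0$ or $y<0$.

If $\phi$ is a move $(a,c)\to(a+k,c-k)$ and a third line of size $b$ lies between the two, set
$$\phi^-=\beta_{b,a+k}^{-1}\,\phi^{\up b}\beta_{b,a}\ ,\qquad
\phi^+=(\beta_{c-k,b}^{\up a+k})^{-1}\phi\,\beta_{c,b}^{\up a}\ .$$
Then
\begin{equation}\label{deg}\deg\phi^\pm=\deg\phi\pm kb\ .\end{equation}
Pulling the crossings to the left by (\ref{beta}), we rewrite the Yang--Baxter equation as
\begin{equation}\label{ybe}R_{23}R_{13}^-R_{12}=R_{12}R_{13}^+R_{23}\ .\end{equation}
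The \emph{equation $(a,b,c)\to(a',b',c')$} is the component of (\ref{ybe}) with these initial and final sizes of the lines $1,2,3$. On either side, the \emph{term $k$} is the one in which the moves $12$, $13$, $23$ have the transfers
$$k\ ,\qquad a'-a-k\ ,\qquad b'-b+k\ .$$
The moves are performed in the order $12,13,23$ on the left and $23,13,12$ on the right. A term vanishes if and only if one of its three moves does.

\head{Symmetries.} Two operations preserve solutions and standard diagonals. \emph{Transposition} transposes the matrix $\cR$ and reverses all braid words. The \emph{mirror} reverses the order of the tensor factors and applies $\sigma_i\mapsto\sigma_{n-i}$ in $B_n$. As far as vanishing is concerned, transposition exchanges the two arguments of $U_k$ and of $L_k$, while the mirror exchanges $U_k(x,y)$ with $L_k(y,x)$.

\head{A line in the middle.} Fix $N\geq1$ and denote by $C(x,y;b)$ the equation $(x,b,y+N)\to(x+N,b,y)$. Its terms with $k\neq0,N$ will be called \emph{extra}. Suppose that they vanish and that the diagonal moves in the remaining terms are non-zero scalars. Then $C(x,y;b)$ reads
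\begin{multline}\label{comm}
\kappa_1U_N(b-N,y)^{\up x+N}U_N(x,b-N)+\kappa_2U_N(x,y)^-\\
=\kappa_3U_N(x,b)\,U_N(b,y)^{\up x}+\kappa_4U_N(x,y)^+\ ,\qquad\kappa_i\in\kk^\times .
\end{multline}

\head{Lemma 2.} Let $U_N(x,y)\neq0$ and $b\geq1$. Suppose that $C(x,y;b')$ has the form (\ref{comm}) for all non-negative $b'$ among $b,b-N,b-2N,\dots$. Then $U_N(x,b)$ and $U_N(b,y)$ are non-zero, and the sum of their degrees is $\deg U_N(x,y)+Nb$.

\step{Proof.} Put $\delta(b)=\deg U_N(x,b)+\deg U_N(b,y)-\deg U_N(x,y)$. By (\ref{deg}), the four terms of (\ref{comm}) have the degrees $\delta(b-N)$, $-Nb$, $\delta(b)$, $Nb$, relative to $\deg U_N(x,y)$. We have $\delta(b)=-\infty$ for $b<0$, and the equation with $b=0$ gives $\delta(0)\leq0$. For $b\geq1$, induction gives $\delta(b-N)<Nb$, and therefore $\delta(b)=Nb$.\hfill$\Box$

\section{Periodic braidings on the space of tensors}\label{periodic}

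A \emph{datum} $(N,\epsilon,\gamma)$ consists of $N\geq1$, $\epsilon\in\{0,1\}$ and a function $\gamma:\mathbb Z_{\geq0}^2\to\kk^\times$ such that, for some scalars $\lambda_c,\mu_c$,
\begin{equation}\label{datum}
\gamma(a+N,c)=\lambda_c\gamma(a,c)\ ,\qquad\gamma(c,a+N)=\mu_c\gamma(c,a)\qquad(a\geq\epsilon,\ c\geq0)\ .
\end{equation}
If $\epsilon=1$ we also require $\lambda_0\mu_0=1$. Computing $\gamma(a+N,b+N)$ in two ways, we find $\theta\in\kk^\times$ with $\lambda_{a+N}=\theta\lambda_a$ and $\mu_{a+N}=\theta\mu_a$ for $a\geq\epsilon$. For $\epsilon=0$, the values $\gamma(a,b)$ with $0\leq a,b\leq N$ are arbitrary and determine the others.

For $a\geq\epsilon$ write $a=\bar a+\hat aN$ with $\epsilon\leq\bar a<N+\epsilon$. Let $\chi_r$ be the homomorphism
$$\chi_r:\qquad\sigma_i\mapsto\theta\,\beta_{N,N}^{\up r+(i-1)N}\ ,\qquad z\mapsto\lambda_r\mu_r\,\beta_{r,N}\beta_{N,r}\ .$$
Up to scalars, it replaces each strand by $N$ parallel strands and $z$ by a loop around $r$ further strands. Define $T(N,\epsilon,\gamma)$ to have the standard diagonal given by $\gamma$, the blocks
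\begin{equation}\label{T}
\A{b}{a+kN}{a}=\gamma(a,b)\ \chi_{\bar a}(\Sha_{k,\hat a})^{\up b}\ \beta_{b,a}\ \chi_{\bar b}(P_{\hat b,k})^{\up a}
\qquad(a,b\geq\epsilon,\ k\geq0)\ ,
\end{equation}
and no other non-zero blocks. The solution of \cite{GO} is the case $N=1$, $\epsilon=0$, $\gamma(a,b)=q^{1-a-b}$.

\head{Theorem 1.} For every datum, $T(N,\epsilon,\gamma)$ is an invertible solution.

\step{Proof.} We use an intertwining relation, in the manner of Jimbo \cite{J}. Given elements $E_x\in\kk B_{x+N}$, let $\Delta$ act on $(a,b)$, followed by $N$ additional strands, as
\begin{equation}\label{Delta}
\Delta=E_b^{\up a}+\mu_bE_a\beta_{N,b}^{\up a}\ .
\end{equation}
The two summands take values in $(a,b+N)$ and $(a+N,b)$. Choose $E_x=\chi_{\bar x}(\Sha_{1,\hat x})$ for $x\geq\epsilon$, and $E_0=0$ if $\epsilon=1$. We claim that $T=T(N,\epsilon,\gamma)$ satisfies $T\Delta=\Delta T$.

Write $t_k(a,b)=\A{b}{a+kN}{a}$ and $m=b+(k-1)N$. The component of the claim from $(a,m)$ to $(b,a+kN)$ is
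\begin{multline}\label{four}
t_k(a,b)E_m^{\up a}+\mu_m\,t_{k-1}(a+N,b)E_a\beta_{N,m}^{\up a}\\
=E_{a+(k-1)N}^{\up b}\,t_{k-1}(a,b)+\mu_{a+kN}E_{b-N}\beta_{N,a+kN}^{\up b-N}\,t_k(a,b-N)\ ,
\end{multline}
where terms with a negative index are omitted. All other components vanish. For $k=0$, (\ref{four}) follows from (\ref{beta}) and (\ref{datum}).

Let $k\geq1$ and $a,b\geq\epsilon$. Use (\ref{beta}) and the two cases
$$\Sha_{k-1,\hat a+1}\Sha_{1,\hat a}=\Sha_{k,\hat a}\Sha_{k-1,1}^{\up\hat a}\ ,\qquad
\Sha_{1,\hat a+k-1}\Sha_{k-1,\hat a}=\Sha_{k,\hat a}\Sha_{1,k-1}^{\up\hat a}$$
of (\ref{sha}). Each term of (\ref{four}) becomes $\gamma(a,b)\chi_{\bar a}(\Sha_{k,\hat a})^{\up b}\beta_{b,a}X^{\up a}$. With $\chi=\chi_{\bar b}$ and $n=\hat b$, the four values of $X$ are
\begin{gather*}
\chi(P_{n,k})E_m\ ,\qquad \lambda_b\mu_m\,\chi(\Sha_{k-1,1}^{\up n})\,\beta_{b,N}\beta_{N,m}\,\chi(P_{n,k-1})\ ,\\
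\chi(\Sha_{1,k-1}^{\up n}P_{n,k-1})\ ,\qquad\theta^kE_{b-N}\beta_{N,kN}^{\up b-N}\chi(P_{n-1,k})\ .
\end{gather*}
These are the images under $\chi$ of the four terms of (\ref{poch}).

There remains the case $k\geq1$, $\epsilon=1$, $ab=0$. All terms vanish unless $k=1$, $b=0$, $a\geq1$, and then (\ref{four}) says $\lambda_0\mu_0=1$. The claim is proved.

On triples $(a,b,c)$ define similarly
$$\Delta'=E_c^{\up a+b}+\mu_cE_b^{\up a}\beta_{N,c}^{\up a+b}+\mu_b\mu_cE_a\beta_{N,b+c}^{\up a}\ .$$
The claim shows that $T_1$ commutes with $\Delta'$. So does $T_2$, because $T$ preserves the product $\mu_b\mu_c$. Hence $Y=T_1T_2T_1-T_2T_1T_2$ commutes with $\Delta'$.

If $c<N+\epsilon$, only diagonal moves involve the third line. Then $Y$ vanishes on $(a,b,c)$, because $T$ preserves $\gamma(a,c)\gamma(b,c)$ by (\ref{datum}). If $c\geq\epsilon$ and $Y$ vanishes on all $(a,b,c)$, then $Y\Delta'=\Delta'Y$ gives $Y|_{(a,b,c+N)}E_c^{\up a+b}=0$. Since $E_c\neq0$, induction gives $Y=0$. In each degree $T$ is triangular with invertible diagonal blocks, so it is invertible.\hfill$\Box$

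\section{Triangularity}\label{triang}

\head{Theorem 2.} In a solution with a standard diagonal, either all negative moves or all positive moves vanish.

\step{Proof.} Suppose not. Put
$$h_+=\min\{k+\min(x,y):U_k(x,y)\neq0\}\ ,\qquad h=\min\{k+\min(x,y):L_k(x,y)\neq0\}\ .$$
Transposition preserves both numbers and the mirror exchanges them, so we may assume $h_+\leq h$. A dot in place of an argument means ``for all values''.

\step{Step 1.} For any $N\geq1$, the conditions
\begin{equation}\label{excl}
U_1(0,\cdot)=L_1(\cdot,0)=0\ ,\qquad U_k(1,\cdot)=0\quad(0<k<N)
\end{equation}
imply that $U_N(1,1)=0$ or $L_N(1,1)=0$.

Indeed, take the equation $(1,N+1,1)\to(1,1,N+1)$. The first condition says that no line passes from size $0$ to size $1$. This removes the terms $k=-1$ and $k=N+1$ on the left and $k=\pm1$ on the right. The second condition removes $0<k<N$ on the left. Both terms $k=0$ equal $\gamma(1,1)\gamma(1,N+1)L_N(1,1)^{\up1}$. What remains is $L_N(1,1)^-U_N(1,1)=0$.

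\step{Step 2: the case $h=1$.} In the equation $(x,1,0)\to(x,0,1)$ only $k=0,1$ occur, and both terms $k=0$ equal $\gamma(x,0)\gamma(x,1)L_1(0,0)$. The non-diagonal moves of the term $k=1$ are $U_1(x,0),L_1(x,0)$ on the left and $L_1(x-1,0),U_1(x-1,0)$ on the right. By induction,
\begin{equation}\label{either}
\text{for each }x\geq0\ ,\qquad U_1(x,0)=0\quad\text{or}\quad L_1(x,0)=0\ .
\end{equation}
Next we show that
\begin{equation}\label{toone}U_1(x,0)\neq0\quad\Longrightarrow\quad U_1(1,0)\neq0\ .\end{equation}
Suppose $U_1(x,0)\neq0=U_1(1,0)$ and take $N=1$. The equation $C(x,0;0)$ has no extra term. The equation $C(x,0;1)$ has one, with the moves $L_1(0,1)$, $U_2(x,0)$, $L_1(x+1,0)$. By Lemma 2 these three moves must be non-zero, and so $U_1(x+1,0)=0$ by (\ref{either}). Now consider $(x,1,1)\to(x+2,0,0)$. Every term contains $U_1(x+1,0)$ or $U_1(1,0)$, except the term $k=0$ on the right. That term consists of $L_1(0,1)$, $U_2(x,0)$, $R_0(x+2,0)$ and is non-zero. This contradiction proves (\ref{toone}).

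We use (\ref{either}) and (\ref{toone}) together with their images under the symmetries. If $h=1$ then $h_+=1$, so, transposing if necessary, $U_1(1,0)\neq0$. Then $L_1(1,0)=0$, whence $L_1(\cdot,0)=0$. As $h=1$, some $L_1(0,y)$ is non-zero, so $L_1(0,1)\neq0$. Then $U_1(0,1)=0$, whence $U_1(0,\cdot)=0$. The extra term of $C(1,0;1)$ contains $L_1(2,0)=0$, so $U_1(1,1)\neq0$ by Lemma 2. The mirror argument gives $L_1(1,1)\neq0$, contradicting Step 1.

\step{Step 3: non-vanishing for $h\geq2$.} Let $N$ be the least $k>0$ such that $U_k(x,y)\neq0$ for some $x,y$ with $\min(x,y)<h$. Then $N\leq h_+\leq h$. By the definitions of $h$ and $N$,
\begin{equation}\label{gap}
\text{a non-zero move $(a,b)\to(a',b')$ with $\min(a,b')<h$ has transfer $0$ or at least $N$.}
\end{equation}
Consider $C(x,y;b)$ with $\min(x,y)<h$ and $b<h$. On the right, (\ref{gap}) applies to the first two moves and leaves only $k=0,N$. On the left it applies to the first or the last move. For $k>N$, the middle move $(x+k,y+N)\to(x+N,y+k)$ is negative. So a non-zero extra term must be on the left and satisfy
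\begin{equation}\label{extra}N<k\leq b\ ,\qquad\min(x,y)+k\geq h\ .\end{equation}
This is impossible for $b\leq1$. Applying Lemma 2 with $b=1$, we pass from a non-zero $U_N(x,y)$ with $\min(x,y)<h$ to $U_N(x,1)\neq0$, and then to $U_N(1,1)\neq0$. Applying it with $x=y=1$, we obtain
\begin{equation}\label{nonzero}
\deg U_N(1,1)=N\ ,\qquad U_N(b,1)\neq0\quad\text{for }1\leq b\leq\max(1,h-2)\ .
\end{equation}

Assume now $N<h$. We claim that there is $v\in\{0,1\}$ such that
\begin{equation}\label{v}
U_N(h-N,v)\neq0\ ,\qquad\text{and}\qquad U_2(\cdot,0)=0\ \text{ if }N=v=1\ .
\end{equation}
If $N\geq2$, take $v=1$ and use (\ref{nonzero}). If $N=1$ and some $U_1(x,0)\neq0$, take $v=0$: condition (\ref{extra}) cannot hold with $y=0$ and $b<h$, so Lemma 2 applies.

Finally, let $N=1$ and $U_1(\cdot,0)=0$. We show by induction that $U_m(\cdot,0)=0$ for $2\leq m\leq\max(2,h-1)$, using the equation $(x,m-1,2)\to(x+m,0,1)$. By (\ref{gap}), only $k=m-1$ occurs on the left, and only $k=m-1,m$ on the right. The terms $k=m-1$ contain $U_{m-1}(\cdot,0)=0$. The term $k=m$ consists of $U_1(m-1,1)$, a diagonal move and $U_m(x,0)$. So $U_m(x,0)=0$ by (\ref{nonzero}). Now in $C(1,1;b)$ with $b<h$, (\ref{extra}) allows only $k=b=h-1$, and this term contains $U_{h-1}(1,0)=0$. Lemma 2 gives (\ref{v}) with $v=1$.

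\step{Step 4: the case $h\geq2$, $N<h$.} Transposing if necessary, which does not change $N$, we have $L_l(x,y)\neq0$ with $x+l=h$. Choose $v$ as in (\ref{v}) and consider the equation
$$(h-N,\ v+N,\ y)\to(x,\ v,\ y+l)\ .$$
On the left, (\ref{gap}) gives $k=0$ or $N\leq k\leq N+v$. The term $k=N+1$ contains $U_{N+1}(h-N,0)$ and $U_1(0,y+l)$. The first is zero if $N=1$, by (\ref{v}), and the second is zero if $N\geq2$. In the term $k=0$ the middle move has transfer $N-l<N$, so this term vanishes unless $l=N$.

On the right, (\ref{gap}) applies to the last two moves, whose transfers add up to $N-l<N$. So again only $k=0$ with $l=N$ can contribute. The equation is therefore
$$L_l(x,y)^-\,U_N(h-N,v)=\kappa\,L_N(v,y)^{\up x}\ ,$$
where $\kappa\in\kk$, and $\kappa=0$ unless $l=N$. The left hand side is non-zero. Hence $l=N$ and $L_N(v,y)\neq0$, so $v+N\geq h>N$. This forces $v=1$, $h=N+1$ and $x=1$. By (\ref{deg}) and (\ref{nonzero}), the degree of the left hand side then exceeds that of the right hand side by $2N$, a contradiction.

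\step{Step 5: the case $N=h\geq2$.} Here $h_+=h$, so Steps 3 and 4 apply to the mirror image too. By Step 4 its number $N$ also equals $h$. Then (\ref{nonzero}) gives both $U_N(1,1)\neq0$ and $L_N(1,1)\neq0$. Conditions (\ref{excl}) hold by (\ref{gap}). This contradicts Step 1.\hfill$\Box$

\section{Classification}\label{classif}

\head{Theorem 3.} A solution with a standard diagonal is either diagonal, with $\gamma$ arbitrary, or equivalent to exactly one of the following solutions and their mirror images:
\begin{itemize}
\item[(I)] $T(N,0,\gamma)$;
\item[(II)] the transpose of $T(N,0,\gamma)$, where $\lambda_0\mu_0=1$;
\item[(III)] $T(N,1,\gamma)$.
\end{itemize}

\step{Proof.} A diagonal matrix with arbitrary $\gamma$ clearly satisfies (\ref{ybe}). In $T(N,\epsilon,\gamma)$ the move $U_N(x,y)$ is non-zero for $x\geq\epsilon$, $y\geq1$. For $\epsilon=0$, $U_N(x,0)$ vanishes exactly when $\lambda_0\mu_0=1$. So $N$ is the least positive transfer, and the three types are distinguished by
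$$U_N(0,1)\neq0\ ,\qquad U_N(0,1)=0\neq U_N(1,0)\ ,\qquad U_N(0,1)=U_N(1,0)=0\ .$$
Since $\gamma$ and the set of vanishing blocks are invariants, the listed solutions are pairwise inequivalent.

Let $\cR$ be a non-diagonal solution with a standard diagonal. By Theorem 2 and the mirror symmetry, we may assume that it has no negative moves. Let $N$ be its least positive transfer. There are no extra terms, so Lemma 2 always applies. It gives $U_N(x,y)\neq0$ for all $x,y\geq1$. After a transposition if necessary, one of two cases holds. Either $U_N(0,1)\neq0$, and we put $\epsilon=0$. Or $U_N(0,1)=U_N(1,0)=0$, and we put $\epsilon=1$; then $U_N(0,\cdot)=U_N(\cdot,0)=0$ by Lemma 2. We prove that $\cR$ is equivalent to $T(N,\epsilon,\gamma)$.

\step{The datum.} The equations in which the third line, or the first line, keeps its size $c$ say that
\begin{equation}\label{weights}
\text{non-zero moves from $(a,b)$ preserve }\gamma(a,c)\gamma(b,c)\text{ and }\gamma(c,a)\gamma(c,b)\ .
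\end{equation}
Applied to $U_N(x,1)$ with $x\geq\epsilon$, this gives (\ref{datum}). If $\epsilon=1$, then $C(1,1;0)$ reduces to $\gamma(1,0)\gamma(0,1)=\gamma(N+1,0)\gamma(0,N+1)$, that is, $\lambda_0\mu_0=1$.

\step{An intertwining relation.} Put $e_x=U_N(x,1)/\gamma(x,1)\in\kk B_{x+N+1}$. If the third line passes from size $N+1$ to size $1$, exactly one of its two moves is non-diagonal. By (\ref{datum}) and (\ref{weights}), these components of (\ref{ybe}) read
\begin{equation}\label{e}
(\mu_ae_b^{\up a}+e_a^-)\,R_{12}=R_{12}\,(e_b^{\up a}+\mu_be_a^+)\ .
\end{equation}
In each bracket, $a$ and $b$ are the sizes of the first two lines just before the bracket acts.

We remove the last strand. Let $\pi:\kk B_{n+1}\to\kk B_n$ be the projection which fixes the braids in $B_n$ and kills the others. It is a map of $\kk B_n$-bimodules. For $w\in B_{N+1}$ put $E_x=\pi(e_xw^{\up x})\in\kk B_{x+N}$, regarded as a move $(x,N)\to(x+N,0)$. By (\ref{beta}), $e_a^\pm w^{\up a+b}=(e_aw^{\up a})^\pm$.

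Moreover, $\pi(g^\pm)=\pi(g)^\pm$ for every braid $g\in B_{a+N+1}$. For $g\in B_{a+N}$ this follows from (\ref{beta}). Otherwise $g^\pm\notin B_{a+b+N}$, since deleting the strands of the middle line from $g^\pm$ gives back $g$. Likewise $\pi$ commutes with shifts.

Multiplying (\ref{e}) on the right by $w^{\up a+b}$ and applying $\pi$, we thus get (\ref{e}) with $E$ in place of $e$. Restoring the crossing of the first two lines, we obtain
\begin{equation}\label{RD}\cR\Delta=\Delta\cR\ ,\end{equation}
where $\Delta$ is built from these $E_x$ by (\ref{Delta}). Note that $E_0=0$ if $\epsilon=1$.

\step{The choice of $w$.} We can arrange that $E_\epsilon\neq0$. If $\epsilon=0$, let $w^{-1}$ be any braid occurring in $e_0$. If $\epsilon=1$, let $g$ be a braid of maximal degree in $U_N(1,1)$, and consider (\ref{comm}) with $x=y=b=1$. Its first term is zero, and $g^+$ cannot occur in the second by (\ref{deg}). So $g^+$ occurs in the third, and $g^+\in B_{N+2}B_{N+2}^{\up1}$. Deleting the strand of the middle line gives $g\in B_{N+1}B_{N+1}^{\up1}$. Choose $w$ with $gw^{\up1}\in B_{N+1}$.

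The component $(a,b)\to(a+N,b)$ of the relation for $E$ is
$$\mu_{a+N}E_{b-N}^{\up a+N}U_N(a,b-N)+\gamma(a,b)E_a^-=U_N(a,b)E_b^{\up a}+\mu_b\gamma(a+N,b)E_a^+\ .$$
Take $a=\epsilon$. The proof of Lemma 2, with $\delta(b)=\deg U_N(a,b)+\deg E_b-\deg E_a$, shows that $E_b\neq0$ for all $b\geq1$.

\step{The equivalence.} Let $\Delta^0$ be the operator (\ref{Delta}) with $E_x$ replaced by $1$ for $x\geq\epsilon$ and by $0$ for $x<\epsilon$. Define a matrix $\cR^0$ recursively. On $(a,b)$ with $b<N+\epsilon$ it is $\gamma(a,b)\beta_{b,a}$. For $b\geq\epsilon$, its value on $(a,b+N)$ is fixed by requiring $\cR^0\Delta^0=\Delta^0\cR^0$ on $(a,b)$. No division is needed, and $\cR^0$ depends only on the datum.

Put $g_n=1$ for $n<N+\epsilon$ and $g_{n+N}=E_ng_n$ for $n\geq\epsilon$. These elements are non-zero, and $G\Delta^0=\Delta G$ by (\ref{beta}). Let $Z=\cR G-G\cR^0$. It vanishes on $(a,b)$ for $b<N+\epsilon$, where $\cR$ is diagonal. By (\ref{RD}), $Z\Delta^0=\Delta Z$ on $(a,b)$ for $b\geq\epsilon$. Induction on $b$ gives $Z=0$, so $\cR$ is equivalent to $\cR^0$.

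The same argument applies to $T(N,\epsilon,\gamma)$, with the elements $E_x$ from the proof of Theorem 1. Hence $\cR$ and $T(N,\epsilon,\gamma)$ are equivalent.\hfill$\Box$

\vskip .2cm
When the very first off-diagonal block is present, the form of the diagonal is forced as well.

\head{Theorem 4.} Let $\cR$ be a solution whose diagonal blocks $\A{b}{a}{a}$ are arbitrary non-zero elements of $\kk B_{a+b}$. Suppose that $\A{1}{1}{1}\in\kk^\times\sigma_1$ and $\A{0}{1}{0}\neq0$. Then $\cR$ is block triangular, has a standard diagonal, and is equivalent to $T(1,0,\gamma)$ with $\lambda_0\mu_0\neq1$.

\vskip .2cm
By (\ref{T}), this is the solution of \cite{GO} with $q^{-2}=\lambda_0\mu_0$, up to the rescaling $\sigma_i\mapsto\theta\sigma_i$ and the replacement of the prefactor $q^{1-a-b}$ by $\gamma(0,0)\lambda_0^a\mu_0^b$.

\step{Proof.} The hypotheses say $R_0(1,1)\in\kk^\times$ and $U_1(0,0)\neq0$. They are invariant under transposition. We prove the following by induction on $d$: among the moves with at most $d$ strands, the negative ones vanish, the diagonal ones are scalars, and the $U_1(x,0)$, $U_1(0,x)$ are non-zero. For $d=1$, the equation $(0,1,0)\to(0,0,1)$ gives $L_1(0,0)=0$.

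Let $d\geq2$. In an equation with $d$ strands, a negative move vanishes unless the line not taking part in it is empty. So for $a,c\geq1$ with $a+1+c=d$, the equation $(a,1,c)\to(a+1,0,c)$ has only the terms $k=1$:
\begin{equation}\label{diag}
R_0(0,c)^{\up a+1}R_0(a+1,c)\,U_1(a,0)=U_1(a,0)\,R_0(a,c)^+R_0(1,c)^{\up a}\ .
\end{equation}
Hence $R_0(a+1,c)$ is a scalar. Using transposition and the hypothesis on $R_0(1,1)$, we see that $R_0(a,c)$ is a scalar whenever $a,c\geq1$ and $a+c=d$.

Next take $x+l+y=d$ with $l\geq1$ and $x+l\geq2$, and consider $(x+l-1,1,y)\to(x,0,y+l)$. On the right, the first move forces $k\geq1$. The middle move is then negative while the second line is non-empty, so the right hand side is zero. On the left, the term $k=1$ consists of $U_1(x+l-1,0)$, $L_l(x,y)$ and a diagonal move. In a non-zero term with $k\leq0$, the last move forces $x=0$, the middle move forces $k=1-l<0$, and the first move forces $y=0$. That first move is $L_{d-1}(0,1)$. Therefore
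\begin{equation}\label{kill}
L_l(x,y)\,U_1(x+l-1,0)=0\ ,\quad\text{unless $x=y=0$ and $L_{d-1}(0,1)\neq0$.}
\end{equation}
In particular, $L_l(x,y)=0$ if $y\geq1$ and $x+l\geq2$.

Take $N=1$ and $b\leq d-1$. An extra term of $C(0,0;b)$ contains either $L_{k-1}(1,1)$ with $2\leq k\leq b$, or $L_l(b-l,1)$ with $1\leq l\leq b$. For $d\geq3$ all of these vanish, and Lemma 2 shows that $U_1(d-1,0)$ and $U_1(0,d-1)$ are non-zero. For $d=2$ we use (\ref{toone}) with $x=0$, and its transpose. The proof of that case needs only diagonal moves already known to be scalars, and $R_0(2,0)\neq0$.

Now (\ref{kill}) and its transpose remove all negative moves with $d$ strands except $L_d(0,0)$, and then (\ref{kill}) removes this one too. Consequently (\ref{diag}) holds for $c=0$ as well. So $R_0(d,0)$ is a scalar, and so is $R_0(0,d)$ by transposition. The induction is complete, and Theorem 3 applies. The only solutions in its list with $U_1(0,0)\neq0$ are the $T(1,0,\gamma)$ with $\lambda_0\mu_0\neq1$.\hfill$\Box$

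\vskip .2cm
\noindent{\tt Notes.} 1. In type (I) with $\lambda_0\mu_0\neq1$, equivalent solutions give generically isomorphic braidings. Indeed, in the proof of Theorem 3 one can let the third line pass from $N$ to $0$ and take $E_x=U_N(x,0)/\gamma(x,0)$. By $C(0,0;0)$, the non-zero element $U_N(0,0)$ is a scalar. By $C(0,0;b)$, the top degree part of $E_b$ is then left invertible, and hence so is that of $g_n$. Let $\sigma_i$ act as $s\hat R_i$, where $\hat R$ is a braiding of a finite-dimensional space $V$. Then $\det g_n$ is a non-zero Laurent polynomial in $s$. So, outside an at most countable set of values of $s$, the two braidings are conjugate by a graded automorphism of $T(V)$.

\noindent 2. Non-invertible $g_n$ cannot be dispensed with. For $q^4\neq1$, the solution of \cite{GO} and its transpose are equivalent by Theorem 3. Their blocks $\A{0}{2}{1}$ are $1+\sigma_1$ and $1-q^{-2}\sigma_1$, which do not differ by a unit.

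\noindent 3. We do not classify the solutions with a completely unrestricted diagonal. That problem contains the scalar problem of \cite{HMR} in every dimension $n$. Indeed, a scalar additively charge conserving $R$-matrix defines a solution on $\bigoplus_{a<n}V^{\otimes a}$. It extends to $T(V)$ if the higher components carry the standard braiding and always cross over the lower ones.

\end{document}
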